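\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\clone}{\mathrm{clone}_2}
\newcommand{\collapse}{\mathrm{collapse}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\back}{\mathrm{back}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\stay}{\mathrm{stay}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\lst}[1]{\langle #1\rangle}

\begin{document}

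\title[Tree-Automaticity of 2-CPG: A Short Proof]{A Short Proof that Collapsible Pushdown Graphs of Level 2 are Tree-Automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{collapsible pushdown graphs, tree-automatic structures, reachability, weak monadic second-order logic}

\begin{abstract}
Kartzow proved that the $\varepsilon$-contraction of a collapsible pushdown graph of level~$2$, expanded by regular reachability relations, is tree-automatic. We give a short, self-contained proof of this theorem. We encode a stack as a finite ordered set of nodes of a fixed tree, so that each stack operation adds a new largest node or removes a final segment. Reachability between two such sets is then described by a monadic least fixed point, and is therefore recognised by a tree-automaton.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The higher-order pushdown systems of Maslov \cite{Maslov} store stacks inside a stack. Hague et al.\ \cite{HMOS} added links and a collapse operation to this model in order to capture higher-order recursion schemes. The new operation changes the logical behaviour of the configuration graphs. Without it, one obtains the Caucal hierarchy, where monadic second-order logic is decidable \cite{CW}. With it, this logic is undecidable at level~$2$ \cite{HMOS}, and first-order logic is undecidable from level~$3$ on \cite{BroadbentFO}. Kartzow \cite{Kartzow10,Kartzow13} showed that the graphs of level~$2$ are tree-automatic, so that their first-order theories are decidable.

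The difficult part of Kartzow's theorem is the reachability relation. His proof splits a run into four phases and decomposes these into returns, several kinds of loops, and $1$-loops. It then constructs and verifies a tree-automaton for each phase. Broadbent \cite{BroadbentThesis,BroadbentPrefix} developed a second approach, in which stacks are nested words and the graphs are characterised exactly by prefix rewriting of such words.

The proof given here needs neither a classification of runs nor such a characterisation. It rests on three observations.
\begin{enumerate}
\item A stack can be written as an increasing list of nodes of a fixed tree. Each stack operation then appends a node or cuts off an end of the list.
\item For any machine that manipulates lists in this way, the existence of a run from a one-element list back to itself is a monadic least fixed point.
\item Reachability from one list to another is a special case: the machine first writes down the source list and finally erases the target list.
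\end{enumerate}
The only external result we need is the translation of weak monadic second-order logic into tree-automata.

Several ingredients come from earlier work. Describing a stack by a reduced sequence of operations is due to Carayol \cite{Carayol}; the stacks passed by this sequence are the generalised milestones of \cite{Kartzow13}. Reading a stack as a nested word is Broadbent's point of view. We place the sequence in a tree by the usual translation of nested words into trees (cf.\ \cite{AM}), and the result is a close relative of Kartzow's encoding. Presenting structures by finite sets follows Colcombet and L\"oding \cite{CL}. Saturation is a standard tool for pushdown systems \cite{BEM}, also over infinite definable stack alphabets \cite{ClementeLasota}. Our contribution is the reduction (1)--(3), which lets one saturation argument treat all operations and all phases of a run together.

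\subsection{Main Result}

\begin{thm}[Kartzow \cite{Kartzow13}]\label{thm:main}
Let $\mathfrak G$ be the graph of a collapsible pushdown system $\mathcal S$ of level~$2$. The $\varepsilon$-contraction $\mathfrak G/\varepsilon$, expanded by any relations $\Reach_L$ with $L$ regular, is tree-automatic. A presentation can be computed from $\mathcal S$ and finite automata for the languages $L$.
\end{thm}

First-order model checking is decidable for tree-automatic presentations \cite{Blumensath}, which gives the following consequence.

\begin{cor}
Given $\mathcal S$ and a first-order sentence that may use regular reachability relations, one can decide whether the sentence holds in $\mathfrak G/\varepsilon$.
\end{cor}

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:auto} introduces the encoding and reduces Theorem~\ref{thm:main} to the definability of plain reachability. Section~\ref{sec:loops} contains the fixed point argument, and Section~\ref{sec:reach} applies it to finish the proof. Kartzow notes that, by a theorem of Broadbent et al.\ \cite{BCOS}, one may also add predicates defined in the modal $\mu$-calculus. Appendix~\ref{app:mu} verifies this for our encoding.

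\section{Preliminaries and Basic Definitions}\label{sec:prelim}

\subsection{Words and Logics}

We write $\lambda$ for the empty word, keeping $\varepsilon$ for the label of silent transitions. The greatest common prefix of $v$ and $w$ is $v\sqcap w$.

Let $D$ be a finite, linearly ordered alphabet. We regard $D^*$ as a tree, with the relation $y=xc$ for each $c\in D$. In \emph{weak monadic second-order logic} (WMSO) one quantifies over nodes and over finite sets of nodes. The prefix order is definable in WMSO, and hence so is the lexicographic order $<$. This is a linear order in which a word precedes its proper extensions. We say that $y$ is the \emph{successor of $x$ in $X$} if $x,y\in X$, $x<y$, and no element of $X$ lies strictly between them.

\subsection{Collapsible Pushdown Graphs}

We use the model of \cite{Kartzow13}. Let $\Sigma$ be a finite alphabet with a bottom symbol $\bot$. A \emph{letter} is either some $\sigma\in\Sigma$, said to have level~$1$, or a triple $(\sigma,2,k)$ with $k\in\mathbb N$, said to have level~$2$ and \emph{link} $k$. Its \emph{symbol} is $\sigma$, and its \emph{type} is the pair formed by its symbol and its level.

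Consider a sequence $s=w_1:\dots:w_n$ of nonempty words of letters. We call $n$ its \emph{width}, $w_n$ its \emph{top word}, and the last letter of $w_n$ its \emph{top letter}. The operations are as follows.
\begin{itemize}
\item For $\sigma\neq\bot$, $\push_{\sigma,1}$ appends $\sigma$ to $w_n$, and $\push_{\sigma,2}$ appends $(\sigma,2,n-1)$.
\item $\clone$ yields $w_1:\dots:w_n:w_n$.
\item $\pop_1$ removes the top letter if $|w_n|>1$, and $\pop_2$ removes $w_n$ if $n>1$.
\item $\collapse$ acts as $\pop_1$ if the top letter has level~$1$. If the top letter has level~$2$ and link $k>0$, it yields $w_1:\dots:w_k$.
\end{itemize}
In all other cases the operation is undefined. A \emph{stack} is a sequence obtained by these operations from the initial stack $\bot_2$, whose only word is $\bot$. Thus $\bot$ occurs in a stack exactly at the beginning of each word.

A \emph{collapsible pushdown system} of level~$2$ is a tuple $\mathcal S=(Q,\Sigma,\Gamma,\Delta,\qin)$ with finite sets $Q$ of states and $\Gamma\ni\varepsilon$ of labels, an initial state $\qin$, and a set $\Delta$ of transitions $(p,\sigma,\gamma,q,\op)$. Such a transition gives a $\gamma$-labelled edge $(p,s)\vdash(q,\op(s))$ whenever the top letter of the stack $s$ has symbol $\sigma$ and $\op(s)$ is defined. The graph $\mathfrak G$ of $\mathcal S$ consists of the configurations reachable from $(\qin,\bot_2)$.

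For $L\subseteq\Gamma^*$, the relation $\Reach_L(c,c')$ holds if some path from $c$ to $c'$ is labelled by a word of $L$. Put $L_0=(\varepsilon^*(\Gamma\setminus\{\varepsilon\}))^*$. The \emph{$\varepsilon$-contraction} $\mathfrak G/\varepsilon$ has as vertices all $c$ with $\Reach_{L_0}((\qin,\bot_2),c)$. For $\gamma\neq\varepsilon$, its $\gamma$-edges are given by $\Reach_{\varepsilon^*\gamma}$.

\subsection{Finite Automata and Automatic Structures}

A \emph{tree} over a finite alphabet is a labelling of a finite prefix-closed subset of $\{0,1\}^*$. The \emph{convolution} $T_1\otimes\dots\otimes T_n$ superimposes $n$ trees, with a padding symbol for missing nodes. A structure is \emph{tree-automatic} if its elements can be put in bijection with a regular set of trees so that, for each relation, the convolutions of its tuples form a regular set.

Code the letters of $D$ by distinct binary words of the same positive length, and extend this code to $D^*$. For a finite set $X\subseteq D^*$, let $T_X$ be the smallest nonempty tree containing the codes of the elements of $X$, with label $1$ at these codes and $0$ elsewhere.

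\begin{thm}[Thatcher and Wright \cite{TW}, Doner \cite{Doner}]\label{thm:wmso}
From a WMSO formula $\varphi(X_1,\dots,X_n)$ over $D^*$ one can compute a finite tree-automaton that accepts exactly the trees $T_{X_1}\otimes\dots\otimes T_{X_n}$ for which $\varphi(X_1,\dots,X_n)$ holds.
\end{thm}

The theorem is usually stated for the binary tree (see also \cite[Section~3.3]{CL}). The version above follows because the code is a WMSO-interpretation of $D^*$ in $\{0,1\}^*$.

\section{Collapsible Pushdown Graphs are Tree-Automatic}\label{sec:auto}

We encode a stack in two steps: first as a word of instructions that builds it, and then as a set of nodes. Afterwards we state the definability of reachability and derive the main theorem.

\subsection{Encoding of Stacks in Words}

Let $A=(\Sigma\setminus\{\bot\})\times\{1,2\}$, let $\bar A=\{\bar a:a\in A\}$ be a disjoint copy, and put $D=A\cup\bar A\cup\{\#\}$. We order $D$ so that $A$ precedes $\bar A$. The elements of $D$ are read as instructions:
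\begin{itemize}
\item $a\in A$ performs $\push_a$;
\item $\bar a$ performs $\pop_1$, and is allowed only if the top letter has type $a$;
\item $\#$ performs $\clone$.
\end{itemize}

\begin{defi}
A word $h\in D^*$ is a \emph{history} if its instructions can be executed in order, starting from $\bot_2$. The resulting stack is $\st(h)$. A history is \emph{reduced} if it has no factor $a\bar a$ with $a\in A$, and no factor $\bar aa$ with $a$ of level~$1$.
\end{defi}

Each occurrence of a letter other than $\bot$ in $\st(h)$ was written by an instruction from $A$ and possibly copied later. The prefix of $h$ ending with this instruction is the \emph{origin} of the occurrence. If $g\in D^*$ contains $\#$, let $\back(g)$ be the part of $g$ before the last $\#$. Otherwise $\back(g)$ is undefined.

We let the stack operations act on a reduced history $h$. Below, ``top letter'' refers to $\st(h)$. If it is $\bot$, then $\pop_1(h)$ and $\collapse(h)$ are undefined.
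\begin{align*}
\clone(h)&=h\#,\\
\push_a(h)&=\begin{cases} g&\text{if $h=g\bar a$ and $a$ has level $1$,}\\ ha&\text{otherwise,}\end{cases}\\
\pop_1(h)&=\begin{cases} g&\text{if $h=ga$ for some $a\in A$,}\\ h\bar a&\text{otherwise, where $a$ is the type of the top letter,}\end{cases}\\
\pop_2(h)&=\back(h),\\
\collapse(h)&=\begin{cases}\pop_1(h)&\text{if the top letter has level $1$,}\\ \back(g)&\text{if the top letter has level $2$ and origin $g$.}\end{cases}
\end{align*}

\begin{lem}\label{lem:hist}\leavevmode
\begin{enumerate}
\item Let $h$ be a reduced history and $\op$ an operation. Then $\op(h)$ is defined if and only if $\op(\st(h))$ is. In that case $\op(h)$ is a reduced history and $\st(\op(h))=\op(\st(h))$.
\item The map $\st$ is a bijection from the reduced histories to the stacks.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The word $\op(h)$ is a prefix of $h$, or it extends $h$ by an allowed instruction that creates no forbidden factor. So it is a reduced history. The claim for $\clone$, $\push_a$ and $\pop_1$ holds because $\pop_1$ undoes a push, and a push of level~$1$ undoes the removal of the same letter.

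For the other operations, note that instructions never change a word below the top word. Hence, if $g$ is a prefix of $h$ with exactly $k>0$ occurrences of $\#$, then $\st(\back(g))$ consists of the first $k$ words of $\st(h)$. If $g=h$, then $\st(h)$ has width $k+1$, which settles $\pop_2$. If $g$ is the origin of a top letter of level~$2$, then this letter has link $k$, which settles $\collapse$. In both cases, if $g$ contains no $\#$, both sides are undefined.

(2) Surjectivity follows from (1) and $\st(\lambda)=\bot_2$. For injectivity, let $h=h_1\#\cdots\#h_n$ be reduced, with no $\#$ in the $h_i$. Write $\st(h)=w_1:\dots:w_n$ and $w_0=\bot$, so that $h_i$ transforms $w_{i-1}$ into $w_i$. In a history, $\bar b$ can directly follow $a\in A$ only if $b=a$. As $h$ is reduced, $h_i$ therefore consists of pops followed by pushes.

If both occur, the last letter removed differs from the first letter written. Indeed, if they have the same type, then they have level~$2$ because $h$ is reduced. The new letter then has link $i-1$, while the old one was written before $h_i$ and has a smaller link. So in all cases $h_i$ pops $w_{i-1}$ down to exactly $w_{i-1}\sqcap w_i$ and then pushes the rest of $w_i$. Thus $\st(h)$ determines $h$.
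\end{proof}

\subsection{Encoding of Histories in Sets}

We now give each history an address in the tree $D^*$, from which its top word can be read off. For $x\in D^*$, let $\hat x$ be the longest prefix of $x$ that ends in an element of $A$, if there is one. Put
\[
x\cdot c=xc\quad\text{for }c\in A\cup\{\#\},\qquad\qquad x\cdot\bar a=u\bar a\quad\text{if }\hat x=ua.
\]
The partial maps $x\mapsto\hat x$ and $x\mapsto x\cdot c$ are WMSO-definable. Moreover, $x\cdot c$ ends in $c$, and $x<x\cdot c$ because $a$ precedes $\bar a$. The \emph{address} of a history is given by
\[
\alpha(\lambda)=\lambda,\qquad \alpha(hc)=\alpha(h)\cdot c.
\]

\begin{lem}\label{lem:addr}
Let $h$ be a history, let $\bot b_1\cdots b_m$ be the top word of $\st(h)$, and let $g_j$ be the origin of $b_j$. Then $\alpha(h)$ is defined, and its prefixes that end in an element of $A$ are $\alpha(g_1),\dots,\alpha(g_m)$, in order of length.

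In particular, for $z=\alpha(h)$, the word $\hat z$ is undefined if the top letter is $\bot$. Otherwise $\hat z$ is the address of the origin of the top letter, and it ends in the type of that letter.
\end{lem}

\begin{proof}
The claim is trivial for $h=\lambda$. We pass from $h$ to a history $hc$ and compare the two sequences in the statement. If $c=\#$, neither changes. If $c\in A$, both gain the entry $\alpha(hc)$. If $c=\bar a$, then $m\geq1$ and $g_m$ ends in $a$, so $\widehat{\alpha(h)}=\alpha(g_m)=ua$ for some $u$. Hence $\alpha(hc)=u\bar a$, and both sequences lose their last entry.
\end{proof}

\begin{defi}
The \emph{trace} of a history $h=c_1\cdots c_n$ is the list
\[
\tr(h)=\lst{\alpha(\lambda),\ \alpha(c_1),\ \alpha(c_1c_2),\ \dots,\ \alpha(h)}.
\]
For a stack $s$ with reduced history $h$, let $\Enc(s)$ be the set of entries of $\tr(h)$.
\end{defi}

A trace is strictly increasing, so $\tr(h)$ is the increasing enumeration of $\Enc(s)$. The last letters of its nonempty entries spell $h$. Therefore $\Enc$ is injective.

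\begin{exa}
Let $a=(\sigma,2)$ and $b=(\tau,1)$. The stack $\bot(\sigma,2,0)\tau:\bot(\sigma,2,0):\bot(\sigma,2,2)$ has the reduced history $ab\#\bar b\#\bar aa$, whose trace is
\[
\lst{\lambda,\ a,\ ab,\ ab\#,\ a\bar b,\ a\bar b\#,\ \bar a,\ \bar aa}.
\]
A collapse leads to the history $ab\#\bar b$, that is, it removes the last three entries.
\end{exa}

\subsection{Tree-Automaticity of Collapsible Pushdown Graphs}

The following proposition is proved in Section~\ref{sec:reach}.

\begin{prop}\label{prop:reach}
From a system $\mathcal S$ and states $p,q$ one can compute a WMSO formula $\rho_{pq}(X,Y)$ such that, for every stack $s$ and every finite $Y\subseteq D^*$,
\[
\rho_{pq}(\Enc(s),Y)\iff Y=\Enc(t)\text{ for some stack $t$ with }(p,s)\vdash^*(q,t).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L\subseteq\Gamma^*$ be accepted by a finite automaton with initial state $i$. Form the product system, which runs $\mathcal S$ and feeds the labels of its transitions to this automaton. It has the same stacks as $\mathcal S$. Apply Proposition~\ref{prop:reach} to it, and let $\rho^L_{pq}$ be the disjunction of the formulas $\rho_{(p,i)(q,f)}$ over all final states $f$. Then $\rho^L_{pq}(\Enc(s),Y)$ says that $Y=\Enc(t)$ for some $t$ with $\Reach_L((p,s),(q,t))$.

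Since $\Enc(\bot_2)=\{\lambda\}$, the formula $\delta_q(Y):=\rho^{L_0}_{\qin q}(\{\lambda\},Y)$ defines the sets $\Enc(t)$ for which $(q,t)$ is a vertex of $\mathfrak G/\varepsilon$. Between vertices with states $p$ and $q$, the relation $\Reach_L$ is defined by
\[
\delta_p(X)\wedge\delta_q(Y)\wedge\rho^L_{pq}(X,Y).
\]
This includes the edge relations, where $L=\varepsilon^*\gamma$. It also includes reachability along the edges of $\mathfrak G/\varepsilon$ rather than those of $\mathfrak G$: substitute $\varepsilon^*\gamma$ for each label $\gamma$ in $L$.

Represent a vertex $(q,s)$ by the tree $T_{\Enc(s)}$ with $q$ added to the label of the root. This representation is injective. Theorem~\ref{thm:wmso} provides automata for the formulas above, and the states at the root determine which automaton applies. Hence the domain and all relations are regular. Every step of the construction is effective.
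\end{proof}

\section{Loops of List Machines}\label{sec:loops}

This section does not depend on collapsible stacks. We consider pushdown machines that store nodes of $D^*$ and may remove many of them in one step.

\begin{defi}
A \emph{list machine} has a finite set $P$ of states and, for all $p,q\in P$, relations $\stay_{pq}(x)$, $\add_{pq}(x,y)$ and $\cut_{pq}(x,y,z)$ on $D^*$. A configuration is a state together with a nonempty list of nodes. From $(p,\lst{x_0,\dots,x_n})$ the machine can move to
\[
\begin{array}{ll}
(q,\lst{x_0,\dots,x_n})&\text{if }\stay_{pq}(x_n),\\[2pt]
(q,\lst{x_0,\dots,x_n,y})&\text{if }\add_{pq}(x_n,y),\\[2pt]
(q,\lst{x_0,\dots,x_i})&\text{if $i<n$ and }\cut_{pq}(x_i,x_{i+1},x_n).
\end{array}
\]
A \emph{loop} at $x$ from $p$ to $q$ is a run, possibly empty, from $(p,\lst{x})$ to $(q,\lst{x})$.
\end{defi}

Note that a run remains a run if the same entries are put in front of all its lists.

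Fix a finite set $F\subseteq D^*$. Let $\Lambda_{pq}$ be the set of $x\in F$ at which there is a loop from $p$ to $q$ using only nodes of $F$. For any family $K=(K_{pq})_{p,q\in P}$ of subsets of $F$, let $G_K$ be the graph on $P\times F$ with an edge from $(p,x)$ to $(q,y)$ if $\add_{pq}(x,y)$, or if $x=y\in K_{pq}$. We call $K$ \emph{closed} if the following hold for all states and all $x,y,z\in F$.
\begin{enumerate}
\item[(C1)] $K_{pp}=F$ and $K_{pq}\cap K_{qr}\subseteq K_{pr}$.
\item[(C2)] If $\stay_{pq}(x)$, then $x\in K_{pq}$.
\item[(C3)] If $\add_{pp'}(x,y)$, $G_K$ has a path from $(p',y)$ to $(q',z)$, and $\cut_{q'q}(x,y,z)$, then $x\in K_{pq}$.
\end{enumerate}

\begin{lem}\label{lem:loops}
The family $\Lambda$ is the least closed family.
\end{lem}

\begin{proof}
Clearly $\Lambda$ satisfies (C1) and (C2). For (C3), follow the given path in $G_\Lambda$, performing an add step or a loop at the last entry for each edge. This gives a run from $(p',\lst{y})$ to state $q'$ and a list with first entry $y$ and last entry $z$. Put $x$ in front of all its lists, start with the step $\add_{pp'}(x,y)$, and finish with the step $\cut_{q'q}(x,y,z)$. The result is a loop at $x$ from $p$ to $q$ within $F$.

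Now let $K$ be closed. We claim that if a run within $F$ leads from $(p,\lst{x_0})$ to $(q,\lst{x_0,\dots,x_n})$, then there are states $p=p_0,q_0,p_1,q_1,\dots,p_n,q_n=q$ with
\[
x_i\in K_{p_iq_i}\quad(0\le i\le n)\qquad\text{and}\qquad \add_{q_ip_{i+1}}(x_i,x_{i+1})\quad(0\le i<n).
\]
The case $n=0$ gives $\Lambda_{pq}\subseteq K_{pq}$, as required. For the empty run the claim holds by (C1). Suppose it holds for some run, and consider one more step, leading to state $r$.
\begin{itemize}
\item For a stay step, $x_n\in K_{p_nr}$ by (C2) and (C1). Replace $q_n$ by $r$.
\item For an add step, put $p_{n+1}=q_{n+1}=r$ and use (C1).
\item For a cut back to $x_i$, the chosen states form a path in $G_K$ from $(p_{i+1},x_{i+1})$ to $(q_n,x_n)$. So $x_i\in K_{q_ir}$ by (C3), and $x_i\in K_{p_ir}$ by (C1). Replace $q_i$ by $r$ and discard the later states.\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor:loops}
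Suppose that the relations of a list machine are given by WMSO formulas, possibly with set parameters. Then one can compute a WMSO formula with the same parameters which says that there is a loop at $x$ from $p$ to $q$.
\end{cor}

\begin{proof}
A loop uses finitely many nodes. By Lemma~\ref{lem:loops}, it exists if and only if there is a finite set $F\ni x$ such that $x\in K_{pq}$ for every closed family $K$ of subsets of $F$. Such a family is a tuple of $|P|^2$ finite sets. The path in (C3) exists if and only if every subset of $P\times F$ that contains $(p',y)$ and is closed under the edges of $G_K$ contains $(q',z)$. A subset of $P\times F$ is a tuple of $|P|$ finite sets. So the whole condition is expressible in WMSO.
\end{proof}

\section{Definability of the Reachability Predicate via Enc}\label{sec:reach}

It remains to run $\mathcal S$ on a list machine and to turn reachability into a loop.

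\subsection{Simulation on Traces}

We define a list machine $\mathcal M$ with states $q$ and $q^{\downarrow}$ for $q\in Q$. Let $z$ denote the last entry of the list. We use three abbreviations.
\begin{itemize}
\item ``Append $c$'' is an add step with $y=z\cdot c$.
\item ``Delete'' is a cut step with the condition $y=z$.
\item ``Cut at $\hat z$'' is a cut step with the condition $y=\hat z$.
\end{itemize}
The entries of a trace are distinct. So on a trace, ``delete'' removes just the last entry, and ``cut at $\hat z$'' removes the entry $\hat z$ and everything after it.

Let $e\in A$ be the last letter of $\hat z$. A transition $(p,\sigma,\gamma,q,\op)$ of $\mathcal S$ is enabled in state $p$ if $e$ has symbol $\sigma$, or if $\hat z$ is undefined and $\sigma=\bot$. It then allows the following step. The last three rows require $\hat z$ to be defined.

\medskip
\begin{center}
\begin{tabular}{lll}
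$\op$&step&new state\\\hline
$\clone$&append $\#$&$q$\\
$\push_a$&delete if $z$ ends in $\bar a$ and $a$ has level $1$, else append $a$&$q$\\
$\pop_2$&stay&$q^\downarrow$\\
$\pop_1$&delete if $z$ ends in an element of $A$, else append $\bar e$&$q$\\
$\collapse$, $e$ of level $1$&as for $\pop_1$&$q$\\
$\collapse$, $e$ of level $2$&cut at $\hat z$&$q^\downarrow$
\end{tabular}
\end{center}
\medskip

\noindent In state $q^\downarrow$ the machine deletes. It moves to $q$ if the deleted entry ends in $\#$, and remains in $q^\downarrow$ otherwise. There are no further steps. All relations of $\mathcal M$ are WMSO-definable.

\begin{lem}\label{lem:sim}
Let $p,q\in Q$ and let $h$ be a reduced history. The lists with which $\mathcal M$ reaches state $q$ from $(p,\tr(h))$ are exactly the traces $\tr(h')$ of the reduced histories $h'$ with $(p,\st(h))\vdash^*(q,\st(h'))$.
\end{lem}

\begin{proof}
On $\tr(h)$, the last entry $z=\alpha(h)$ ends in the same letter as $h$. By Lemma~\ref{lem:addr}, $e$ is the type of the top letter of $\st(h)$, and $\hat z$ is undefined exactly if that letter is $\bot$. So the enabled transitions are those whose state and symbol match $(p,\st(h))$.

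Appending $c$ produces $\tr(hc)$, and deleting removes the last instruction of $h$. From $(q^\downarrow,\tr(g))$ the machine proceeds to $(q,\tr(\back(g)))$, and it gets stuck if $\back(g)$ is undefined. Finally, if $ga$ is the origin of the top letter, then $\hat z=\alpha(ga)$ by Lemma~\ref{lem:addr}. So cutting at $\hat z$ leaves $\tr(g)$, and $\back(g)=\back(ga)$.

Thus the table implements the definition of $\op(h)$ case by case. After choosing an enabled transition with operation $\op$, the machine next reaches a state of $Q$ in the target state of this transition and with the list $\tr(\op(h))$. It gets stuck if $\op(h)$ is undefined. The claim follows from Lemma~\ref{lem:hist}(1) by induction on the number of transitions.
\end{proof}

\subsection{Reachability as a Loop}

\begin{proof}[Proof of Proposition~\ref{prop:reach}]
Extend $\mathcal M$ by two states $\load$ and $\chk$ and by four rules with set parameters $X$ and $Y$:
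\[
\begin{array}{ll}
\add_{\load,\load}(x,y):&y\text{ is the successor of $x$ in $X$},\\[2pt]
\stay_{\load,p}(x):&x=\max X,\\[2pt]
\stay_{q,\chk}(x):&x=\max Y,\\[2pt]
\cut_{\chk,\chk}(x,y,z):&y=z\text{ and $y$ is the successor of $x$ in $Y$}.
\end{array}
\]
By Corollary~\ref{cor:loops} we can compute a formula $\rho_{pq}(X,Y)$ which says that this machine has a loop at $\lambda$ from $\load$ to $\chk$.

Let $X=\Enc(s)$ and let $h$ be the reduced history of $s$. From $(\load,\lst{\lambda})$ the machine must list $X$ in increasing order and arrive at $(p,\tr(h))$. By Lemma~\ref{lem:sim}, it can then be in state $q$ with exactly the lists $\lst{x_0,\dots,x_n}$ that enumerate, in increasing order, a set $\Enc(t)$ with $(p,s)\vdash^*(q,t)$.

From such a configuration it can enter $\chk$ and erase the list down to $\lst{\lambda}$ if and only if $x_n=\max Y$ and each $x_{i+1}$ is the successor of $x_i$ in $Y$. As $x_0=\lambda$ is the least node, this means that $Y=\{x_0,\dots,x_n\}=\Enc(t)$.
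\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have derived the effective tree-automaticity of collapsible pushdown graphs of level~$2$, with $\varepsilon$-contraction and regular reachability, from one fixed point lemma about list machines. Links cause no additional work in that lemma, since a collapse and a pop are both cuts. The explicit constructions in \cite{Kartzow13} also give a singly exponential bound on the size of the automata. This bound is not part of Theorem~\ref{thm:main}, and our passage through WMSO does not recover it.

\appendix

\section{Predicates Defined in the Modal $\mu$-Calculus}\label{app:mu}

Call a set of configurations \emph{regular} if it is recognised as follows. There are a finite set $R$, an element $r_0\in R$, and maps $\theta_\#,\theta_\sigma,\theta_{\sigma,r}\colon R\to R$ for $\sigma\in\Sigma$ and $r\in R$. For a stack $w_1:\dots:w_n$, the value $r_i$ is obtained from $r_{i-1}$ by reading $w_i$ from left to right and then applying $\theta_\#$. Here a letter $\sigma$ acts by $\theta_\sigma$, and a letter $(\sigma,2,k)$ acts by $\theta_{\sigma,r_k}$. Membership of a configuration depends only on its state and on $r_n$.

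Broadbent et al.\ \cite{BCOS,BCHMOS} proved that the set of configurations satisfying a $\mu$-calculus formula is effectively regular.\footnote{Their model has no links $0$. To apply their theorem, put a dummy word under the stack and relativise the formula to stacks of width at least $2$, which an extra $\pop_2$-transition with a fresh label can test. Then $r_0$ is the value after the dummy word.} Formulas over $\mathfrak G/\varepsilon$ translate into formulas over $\mathfrak G$ by replacing $\langle\gamma\rangle\varphi$ with $\mu Z.(\langle\gamma\rangle\varphi\vee\langle\varepsilon\rangle Z)$. By Theorem~\ref{thm:wmso}, the next lemma therefore allows us to add all such predicates in Theorem~\ref{thm:main}.

\begin{lem}
For a regular set $C$ and a state $q$, one can compute a WMSO formula that holds of $\Enc(s)$ if and only if $(q,s)\in C$.
\end{lem}

\begin{proof}
Let $g$ be a prefix of the reduced history of $s$, with $\st(g)=w_1:\dots:w_i$. Colour $\alpha(g)$ by the pair $(r_{i-1},f)$, where $f\colon R\to R$ is the action of the word $w_i$. The root has colour $(r_0,\theta_\bot)$. If $\alpha(g)$ has colour $(r,f)$, then the next node $\alpha(gc)$ of $\Enc(s)$ has colour
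\[
\begin{array}{ll@{\qquad\quad}ll}
(r,\theta_\sigma\circ f)&\text{if }c=(\sigma,1),&(\theta_\#(f(r)),f)&\text{if }c=\#,\\[2pt]
(r,\theta_{\sigma,r}\circ f)&\text{if }c=(\sigma,2),&(r,f')&\text{if }c=\bar a.
\end{array}
\]
In the last case, $f'$ is the second component of the colour of the parent of $\alpha(gc)$. Indeed, if $g'a$ is the origin of the removed letter, then this parent is $\alpha(g')$ by Lemma~\ref{lem:addr}, and $\st(g')$ and $\st(gc)$ have the same top word.

These conditions determine the colouring, and a WMSO formula can guess it and check them. The colour $(r,f)$ of the largest node gives $r_n=\theta_\#(f(r))$.
\end{proof}

\end{document}
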